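\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dpm}{\delta^{PM}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\title{Embedding loose spanning trees at the perfect matching threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pehova and Petrova conjectured that any minimum $d$-degree which asymptotically forces a perfect matching in an $n$-vertex $k$-uniform hypergraph also forces every loose spanning tree of bounded degree. This was known for $d\ge k-2$. We prove the conjecture for all $k$ and $d$, even for trees of maximum degree $n^c$. For all but finitely many pairs $(k,d)$, including all the known cases, we reach the best possible order of the maximum degree, which is $n/\log n$ for $d=1$ and $n$ for $d\ge2$. When $d>k/2$, no bound on the degrees of the tree is needed.
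\end{abstract}

\section{Introduction}

A central theme of extremal combinatorics is to determine how large the minimum degree of a graph must be before a given spanning structure is unavoidable. For trees, Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{kss1995} proved that minimum degree $(1/2+\gamma)n$ suffices if the degrees of the tree are bounded. They later allowed degrees up to $cn/\log n$, which is optimal apart from the constant $c$ \cite{kss2001}.

We study the same problem in $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{loose tree} is a $k$-graph built from one edge by repeatedly adding an edge with one old vertex and $k-1$ new ones. The \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges of $H$ containing a set of $d$ vertices, and $\Delta_1(T)$ is the maximum vertex degree of $T$. Let $\dpm_{k,d}$ be the least constant such that, for every $\gamma>0$ and every large $n$ divisible by $k$, the condition $\delta_d(H)\ge(\dpm_{k,d}+\gamma)\binom n{k-d}$ forces a perfect matching in an $n$-vertex $k$-graph $H$. The work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{afhrrs} and the recent proofs of Feige's conjecture \cite{fu,niewei} give
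\begin{equation}\label{eq:pm}
\dpm_{k,d}=\max\Big\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-d}\Big\};
\end{equation}
see \cite{hlwy} for the history and an exact version.

There are arbitrarily large loose trees of maximum degree $2$ that have a perfect matching, so the threshold for bounded-degree loose spanning trees is at least $\dpm_{k,d}$. Pehova and Petrova \cite{pp} proved that the two thresholds agree for $(k,d)=(3,1)$, where they equal $5/9$. They conjectured that this holds for all $k$ and $d$, and they asked how large the degrees of the tree may be. The case $d=k-1$ of the conjecture follows from a theorem of Pavez-Sign\'e, Sanhueza-Matamala and Stein \cite{pss} on tight trees, and Chen and Lo \cite{chenlo} settled the case $d=k-2$ with $k\ge4$. To our knowledge no other case was known, and all of these results require bounded degrees.

We prove the conjecture in full, for trees of polynomial maximum degree.

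\begin{theorem}\label{thm:main}
For all $k\ge3$, $1\le d<k$ and $\gamma>0$ there exist $c>0$ and $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_d(H)\ge(\dpm_{k,d}+\gamma)\binom n{k-d}$ contains every $n$-vertex loose tree $T$ with $\Delta_1(T)\le n^c$.
\end{theorem}

For all but finitely many pairs $(k,d)$ we also answer the question about the maximum degree, up to a constant factor.

\begin{theorem}\label{thm:optimal}
Suppose that
\begin{equation}\label{eq:range}
d\ge\min\{3,k-2\}\qquad\text{or}\qquad k\ge200.
\end{equation}
Then the assumption on $T$ in Theorem~\ref{thm:main} can be weakened to $\Delta_1(T)\le cn/\log n$ if $d=1$, and to $\Delta_1(T)\le cn$ if $d\ge2$.
\end{theorem}

In particular, minimum vertex degree $(5/9+\gamma)\binom n2$ in a $3$-graph forces every loose spanning tree of maximum degree at most $cn/\log n$. Condition \eqref{eq:range} omits only $d=1$ with $4\le k<200$, and $d=2$ with $5\le k<200$. We have not been able to prove Theorem~\ref{thm:optimal} for these pairs.

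Both bounds in Theorem~\ref{thm:optimal} have the right order. This is trivial for $d\ge2$. For $d=1$ we adapt the example from \cite{kss2001}. Let $H$ consist of the $k$-cliques of the random graph $G(n,p)$, where $p<1$ is a constant close to $1$. With high probability $\delta_1(H)=(p^{\binom k2}+o(1))\binom n{k-1}$, and $G(n,p)$ has no dominating set of size at most $a\log n$, for some constant $a>0$. Take a star with $\lfloor a\log n/k\rfloor$ edges, and attach all further edges as evenly as possible to the vertices of the star other than its centre. The resulting tree has maximum degree $O(n/\log n)$. A spanning copy of it in $H$ would give a dominating set that is too small.

For $d\ge2$ we can dispense with the degree restriction altogether, at the threshold for perfect matchings in the links.

\begin{theorem}\label{thm:all}
For all $2\le d<k$ and $\gamma>0$ there exists $n_0$ such that every $k$-graph $H$ on $n\ge n_0$ vertices with $\delta_d(H)\ge(\dpm_{k-1,d-1}+\gamma)\binom n{k-d}$ contains every $n$-vertex loose tree.
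\end{theorem}

If $(1-\frac1{k-1})^{k-d}\ge\frac12$, which holds whenever $d>k/2$, then $\dpm_{k-1,d-1}=\dpm_{k,d}=1/2$. In this range Theorem~\ref{thm:all} is asymptotically tight.

As in \cite{pp,chenlo}, we use the absorbing method. The proof has three steps.

\paragraph{Step 1.} Embed a small part of $T$ at random, so that every unused vertex of $H$ can replace the images of many vertices of degree one. Absorption by replacement goes back to \cite{bmpp} and was used for loose trees in \cite{pp}. Replacing only vertices of degree one lets us handle large degrees.

\paragraph{Step 2.} Embed almost all of the rest of $T$. As in \cite{pp}, we cut $T$ into small pieces and assign their vertices to the clusters of a regular partition. The earlier proofs steer each piece towards one edge of the reduced graph, which requires a tight Hamilton cycle \cite{pp} or the reachability conditions of \cite{chenlo}. We instead sample a subgraph of $H$ of constant size, and spread the piece over it by a random walk built from its perfect matchings. Random walks have been used in this way for oriented trees \cite{kmo}, and the inheritance of degrees by small samples is exploited in \cite{fk,lang}.

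In a tree of almost linear maximum degree, nearly all vertices may lie within distance two of the root. For Theorem~\ref{thm:optimal} we therefore need a walk which is almost uniform after only two steps. Finding it is the main difficulty; see Lemma~\ref{lem:twostep}.

\paragraph{Step 3.} Add the last edges of $T$ one at a time, using the replacements from Step~1.

\medskip
Section~\ref{sec:prelim} collects our tools, and Section~\ref{sec:hom} constructs the random walks. We carry out Step~2 in Section~\ref{sec:almost}, and Steps~1 and~3 in Section~\ref{sec:absorb}. The three theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Throughout, $k\ge3$ and $1\le d<k$, and we write $\ell=k-d$ and $\delta=\dpm_{k,d}$. By \eqref{eq:pm} we have $1/2\le\delta<1-1/e$, and $\delta\ge5/9$ if $d=1$. Constants in a hierarchy $\alpha\ll\beta$ are chosen from right to left. We put $a_+=\max\{a,0\}$. For a function $w$ on vertices and a set or tuple $Y$, we write $w(Y)$ for the sum of $w$ over $Y$. A \emph{homomorphism} maps each edge bijectively onto an edge, and an \emph{embedding} is an injective homomorphism.

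For vertex sets $D$ and $S$ in a $k$-graph, let $p_S(D)$ be the probability that $D$ forms an edge with $k-|D|$ vertices drawn independently and uniformly from $S$. We omit $S$ if it is the whole vertex set. If $\delta_d(H)\ge(\delta+\gamma)\binom n\ell$ and $n$ is large, then averaging gives
\begin{equation}\label{eq:p}
p(D)\ge\delta+0.9\gamma\qquad\text{whenever }1\le|D|\le d.
\end{equation}

\subsection{Probabilistic inequalities}

The following sharp form of Feige's conjecture was proved in \cite{fu}; see also \cite{niewei}, and \cite{ms} for a short proof.

\begin{theorem}\label{thm:feige}
Let $X_1,\dots,X_r$ be independent nonnegative random variables with $\E X_i\le1$, and let $a\ge1$. Then
$\Pb\big(\sum X_i\ge r+a\big)\le1-\big(1-\frac1{r+a}\big)^r$.
\end{theorem}

Taking $X_i=1-W_i$ gives the same bound for $\Pb(\sum W_i\le-a)$ when $W_i\le1$ and $\E W_i=0$. We also need the Berry--Esseen theorem with Shevtsova's constant.

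\begin{theorem}[\cite{shev}]\label{thm:be}
Let $X_1,\dots,X_r$ be independent and identically distributed with mean $0$, and let $\sigma^2>0$ be the variance of their sum. The distribution function of $\sum X_i/\sigma$ differs from the standard normal distribution function $\Phi$ by at most $0.4748\,r\,\E|X_1|^3/\sigma^3$.
\end{theorem}

We use the inequalities of Cantelli, Chernoff, Azuma and McDiarmid freely. In particular, suppose that each of the indicator variables $I_1,I_2,\dots$ equals $1$ with probability at least $p$, conditionally on the past, and that $\omega_i\in[0,\Delta]$ are fixed weights with sum $\Omega$. Then
\begin{equation}\label{eq:chernoff}
\Pb\Big(\sum\omega_iI_i<p\Omega/2\Big)\le e^{-p\Omega/(8\Delta)}.
\end{equation}
Finally, the Loomis--Whitney inequality \cite{lw} states that if $A\subseteq S^{r-1}$ has density $p$, then the $r$-tuples all of whose $(r-1)$-subtuples lie in $A$ have density at most $p^{r/(r-1)}$.

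\subsection{The structure of loose trees}

In a rooted loose tree, the vertex of an edge $e$ nearest to the root is the \emph{parent} of $e$, and the other vertices of $e$ are its \emph{children}. We call $e$ a \emph{child edge} of its parent. The \emph{depth} of a vertex is the number of edges on the path joining it to the root. An ordering of the edges is \emph{valid} if the parent of each edge is the root or lies in an earlier edge. A \emph{branch} is a rooted loose tree whose root has degree one.

\begin{lemma}\label{lem:cut}
Let $1/n\ll\beta,1/k$ with $\beta<1$, and let $T$ be a rooted loose tree on at most $n$ vertices. Then $E(T)$ can be partitioned into branches $B_1,\dots,B_q$, each with at most $k\beta n$ vertices, such that the root of each $B_i$ is the root of $T$ or a non-root vertex of an earlier branch. Moreover, at most $2/\beta$ vertices occur as roots.
\end{lemma}
\begin{proof}
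We build a set $C$ by considering the vertices in order of decreasing depth. Say that $u$ \emph{owns} a proper descendant $u'$ if no vertex of $C$ is both a proper descendant of $u$ and a proper ancestor of $u'$. Put $u$ into $C$ if it owns more than $\beta n$ vertices or is the root. The vertices of $C$ own disjoint sets, so $|C|\le2/\beta$.

For each child edge $e$ of a vertex of $C$, form the branch spanned by $e$ and all vertices owned by those children of $e$ that are not in $C$. It has at most $k+(k-1)\beta n\le k\beta n$ vertices. Order the branches by the depth of their roots.
\end{proof}

\subsection{The hypergraph regularity method}

Disjoint sets $V_1,\dots,V_k$ in a $k$-graph form an \emph{$\eps$-regular} tuple if, whenever $X_i\subseteq V_i$ and $|X_i|\ge\eps|V_i|$, the density of edges in $X_1\times\dots\times X_k$ is within $\eps$ of that in $V_1\times\dots\times V_k$.

\begin{theorem}[\cite{chung,fr}]\label{thm:reg}
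For all $k$, $\eps>0$ and $t_0$ there is $T_0$ such that the vertex set of every large $n$-vertex $k$-graph has a partition $V_0,V_1,\dots,V_t$ with $t_0\le t\le T_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps\binom tk$ of the $k$-tuples of the clusters $V_1,\dots,V_t$ are $\eps$-regular.
\end{theorem}

\section{Balanced homomorphisms}\label{sec:hom}

In this section we show how to spread a branch evenly over a small $k$-graph when the image of its root is prescribed.

\begin{definition}
An \emph{$(s,\gamma)$-template} is a $k$-graph $F$ on a set $S\cup\{x\}$, where $x\notin S$ and $|S|=s$ is divisible by $k$, such that $p_S(D)\ge\delta+\gamma$ for every $d$-set $D\subseteq S\cup\{x\}$.
\end{definition}

If $s$ is large, then $F[S]$ has a perfect matching, and this remains true after deleting the vertices of any one edge.

\begin{lemma}\label{lem:hom}
Let $1/s\ll\xi,\gamma,1/k$. There is an integer $j\ge2$ with the following property. For every $(s,\gamma)$-template $F$ and every branch $B$ there is a random homomorphism $h:B\to F$, which maps the root to $x$ and all other vertices into $S$, such that
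\[
\Pb(h(u)=v)\le(1+\xi)/s
\]
for every $v\in S$ and every $u\in V(B)$ of depth at least $j$. If \eqref{eq:range} holds, then we may take $j=2$.
\end{lemma}

The last assertion rests on the following lemma, which we prove afterwards. The use of duality together with Feige's inequality follows \cite{afhrrs}.

\begin{lemma}\label{lem:twostep}
Assume \eqref{eq:range}, let $1/s\ll\gamma,1/k$, and let $F$ be an $(s,\gamma)$-template. Suppose that $w:S\to\mathbb R$ has mean $0$ and maximum $1$, and that the maximum is attained by at least $k$ vertices. For $y\in S$ put
\[
g(y)=\max\{w(e\setminus\{y\}):y\in e\in E(F[S])\}.
\]
Then $F$ has an edge $\{x\}\cup X$ with $g(X)\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hom}]
Suppose that the parent of an edge of $B$ has been mapped to $v\in S$. In a \emph{standard step} we choose a uniformly random perfect matching of $F[S]$, take its edge $e$ containing $v$, and map the children to $e\setminus\{v\}$ by a uniformly random bijection. The image of a given child is then obtained from $v$ by one step of a Markov chain on $S$. The transition matrix is symmetric, and hence doubly stochastic.

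Every edge of $F[S]$ lies in a perfect matching, so the chain can move between any two vertices of an edge. It is irreducible, because $\delta\ge1/2$ implies that any two vertices of $S$ form edges with a common $(k-1)$-set. It is aperiodic because $k\ge3$. Hence it converges to the uniform distribution. Map the edge at the root of $B$ to any edge containing $x$, and use standard steps for all other edges. There are only finitely many templates with $|S|=s$, so a single $j$ works for all of them.

Now assume \eqref{eq:range}. A \emph{configuration} $K$ consists of an edge $\{x\}\cup X$ of $F$ and, for each $y\in X$, an edge $e_y\ni y$ of $F[S]$. Let $\mu_K$ be the distribution of a uniform vertex of $e_y\setminus\{y\}$, where $y$ is uniform in $X$. We claim that there is a random configuration with $\E\mu_K(v)\le(1+\xi)/s$ for all $v\in S$.

By the minimax theorem, it suffices to find, for each probability vector $\pi$ on $S$, a configuration with $\langle\mu_K,\pi\rangle\le(1+\xi)/s$. Raise the $k-1$ smallest entries of $\pi$ to the value of the $k$th smallest, and call the result $\pi'$. The mean $\bar\pi$ of $\pi'$ is at most $(1+\xi)/s$. If $\pi'$ is constant, then any configuration will do. Otherwise, apply Lemma~\ref{lem:twostep} to $w=(\bar\pi-\pi')/(\bar\pi-\min\pi')$, and let each $e_y$ attain $g(y)$. Then $\langle\mu_K,w\rangle\ge0$, so $\langle\mu_K,\pi\rangle\le\bar\pi$, as claimed.

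Choose $K$ accordingly. Map the vertices of depth one to $X$, and map each child edge of the vertex sent to $y$ onto $e_y$, always using uniformly random bijections between the children and their targets. Every vertex of depth two then has distribution $\E\mu_K$. Continue with standard steps. These preserve the bound $(1+\xi)/s$, since the chain is doubly stochastic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twostep}]
Call a vertex of weight $1$ a \emph{top} vertex. Let $Y=(y_1,\dots,y_\ell)$ consist of independent uniform vertices of $S$. Expectations of functions on $S$ refer to the uniform distribution.

Summing over a perfect matching of $F[S]$ gives $\sum_yg(y)\ge(k-1)w(S)=0$. Next, Theorem~\ref{thm:feige} gives $\Pb(w(Y)\le-d)\le\delta$. Hence every $d$-set in $S$ forms an edge with some $Y$ satisfying $w(Y)>-d$. Applying this to a given vertex together with $d-1$ top vertices, we obtain
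\begin{equation}\label{eq:g}
\E g\ge0\qquad\text{and}\qquad g(y)>-1\ \text{ for all }y\in S.
\end{equation}
The following four cases cover \eqref{eq:range}.

\paragraph{Case 1: $\ell=1$, or $(k,d)=(4,2)$.} If $\ell=1$, then $d\ge2$ and $\Pb(w(Y)\le-1)\le1/2$. The argument just given shows that $g>0$ everywhere, so any edge containing $x$ will do.

If $(k,d)=(4,2)$, then $\Pb(w(Y)\le-3/2)\le24/49<\delta$, so $g>-1/2$ everywhere. Also, two top vertices form an edge with some $Y$ satisfying $w(Y)>-3/2$. The lighter vertex $y$ of this $Y$ has $g(y)>2-3/4$. Any edge containing $x$ and $y$ is as required.

\paragraph{Case 2: $d\ge3$ and $\ell\ge2$.} We first show that at least $d$ vertices have $g>0.7$. Put $z=k-1.7\ge3.3$, and let $p$ be the probability that $\ell-1$ random vertices have total weight at most $0.7-d$. Theorem~\ref{thm:feige} and \eqref{eq:pm} give $p\le1-e^{-\lambda'}$ and $\delta\ge1-e^{-\lambda}$, where
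\[
\lambda'=(\ell-1)\ln\frac z{z-1}\le\frac{\ell-1}{\sqrt{z(z-1)}}\le\frac{\ell-1}{k-2.25},
\qquad
\lambda=\ell\ln\frac k{k-1}\ge\frac\ell{k-0.5}.
\]
Thus $(k-0.5)(\lambda'-\lambda)\le1.75\frac{\ell-1}{k-2.25}-1\le0.75$. Since $e^{-\lambda}\le1/(e\lambda)\le(k-0.5)/(e\ell)$, we get
\[
p-\delta\le e^{-\lambda}(\lambda'-\lambda)_+\le\frac{0.75}{e\ell}<\frac{0.28}\ell\le\frac{\delta\ln(1/\delta)}\ell\le\delta^{(\ell-1)/\ell}-\delta,
\]
where we used $1/2\le\delta<1-1/e$. By the Loomis--Whitney inequality, the probability that all $(\ell-1)$-subtuples of $Y$ have weight at most $0.7-d$ is at most $\delta$.

Fix $d$ top vertices. With probability at least $\gamma$, they form an edge with $Y$ and some $(\ell-1)$-subtuple of $Y$ has weight more than $0.7-d$. In that case the omitted vertex has $g>0.7$. So at least $\gamma s/\ell\ge d$ vertices have $g>0.7$.

Let $D'$ consist of $d-1$ vertices with the largest values of $g$, and let $G>0.7$ be the average of these values. Define $g'$ to be $G$ on $D'$ and $g$ elsewhere. By \eqref{eq:g} we have $-1\le g'\le G$ and $\mu:=\E g'\ge0$. Put
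\[
L=\max\{G-\mu,1+\mu\},\qquad\theta=(d-1)G+\ell\mu .
\]
Then $|g'-\mu|\le L$ and $\theta\ge2G+2\mu\ge1.4L$. We claim that $\Pb(g'(Y)-\ell\mu<-\theta)\le1/2$. Let $\sigma^2$ be the variance of $g'(Y)$. If $\sigma\le\theta$, the claim follows from Cantelli's inequality. Otherwise $u=\theta/\sigma<1$, and Theorem~\ref{thm:be} bounds the probability by
\[
\Phi(-u)+0.4748L/\sigma\le(1/2-0.341u)+0.34u\le1/2.
\]
As $p_S(\{x\}\cup D')>1/2$, there is an edge $\{x\}\cup D'\cup Y$ with $g'(Y)\ge-(d-1)G$. Then $X=D'\cup Y$ satisfies $g(X)=(d-1)G+g'(Y)\ge0$.

\paragraph{Case 3: $d\le2$ and $k\ge200$.} Let $M(y)=g(y)+w(y)$, which is the largest weight of an edge of $F[S]$ containing $y$. Fix a set $D$ of $d$ top vertices and a subset $D'\subseteq D$ of size $d-1$. If $D\cup Y$ is an edge, then
\begin{equation}\label{eq:min}
d+w(Y)\le\min_iM(y_i).
\end{equation}
With probability greater than $2\delta-1\ge1-2e^{-0.99}>1/4$, both $D\cup Y$ and $\{x\}\cup D'\cup Y$ are edges. In this event, \eqref{eq:g} and \eqref{eq:min} show that $X=D'\cup Y$ satisfies
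\begin{equation}\label{eq:common}
g(X)\ge-(d-1)+M(Y)-w(Y)\ge1+M(Y)-\min_iM(y_i).
\end{equation}
So we need to show that $M$ is rarely very negative. Choose $m$ with $\Pb(M<m)\le1/15\le\Pb(M\le m)$, and put $N=(m-M)_+$ and $\kappa=1/k$.

\begin{claim}\label{cl:N}
We have $5\,\E N<1.1(m+\kappa)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $\theta=5/\ell$, $w'=w+\theta N$ and $b=1+\theta m_+$. If $N(y)>0$, then \eqref{eq:g} gives $w(y)+N(y)=m-g(y)\le m+1$, so $w'(y)\le(1-\theta)+\theta(m+1)\le b$. Hence $w'\le b$ everywhere, and the nonnegative function $b-w'$ has mean $b-\theta\,\E N$.

Call $Y$ \emph{ordinary} if at least one of its entries has $M\le m$ and at most $\ell/5$ of them have $M<m$. By Chernoff's inequality, $Y$ fails to be ordinary with probability at most $2e^{-\ell/15}<1/(3k^2)$. If $Y$ is ordinary, then $\min_iM(y_i)=m-\max_iN(y_i)\le m-\theta N(Y)$. If moreover $D\cup Y$ is an edge, then \eqref{eq:min} gives $w'(Y)\le m-d$, that is,
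\[
\sum_i\big(b-w'(y_i)\big)\ge k+5m_+-m>0.
\]
Suppose that $k+5m_+-m\ge(k+\kappa)(b-\theta\,\E N)$. Then Theorem~\ref{thm:feige} yields
\[
\delta<p_S(D)\le1-\Big(1-\frac1{k+\kappa}\Big)^\ell+\frac1{3k^2}.
\]
This contradicts \eqref{eq:pm}, because
\[
\Big(1-\frac1{k+\kappa}\Big)^\ell-\Big(1-\frac1k\Big)^\ell\ge\Big(1-\frac1k\Big)^\ell\frac{\ell\kappa}{k^2}\ge\frac{0.99}{ek^2}>\frac1{3k^2}.
\]
Therefore $k+5m_+-m<(k+\kappa)(b-\theta\,\E N)$, which rearranges to
\[
(k+\kappa)\theta\,\E N<\kappa+m+\frac{5(d+\kappa)}\ell m_+ .
\]
The left side is at least $5\,\E N\ge0$, and $5(d+\kappa)/\ell<0.1$. The claim follows for either sign of $m$.
\end{proof}

In particular $m+\kappa>0$. The right side of \eqref{eq:common} is at least
\[
1+(\ell-1)m-N(Y)\ge(\ell-1)(m+\kappa)-N(Y).
\]
By Markov's inequality and Claim~\ref{cl:N}, this is negative with probability at most $\frac{1.1\ell}{5(\ell-1)}<\frac14$. So some $Y$ gives an edge $\{x\}\cup X$ with $g(X)\ge0$.

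\paragraph{Case 4: $(k,d)=(3,1)$.} Here $\delta=5/9$. Suppose that no edge is as required. For real $r$, let
\[
A_r=\{y:2-g(y)>r\},\qquad U_r=\{y:1-w(y)\le r\},
\]
and let $a(r)$ and $u(r)$ be the densities of these sets in $S$.

Fix a top vertex $v$. If $y\in A_r$ and $z\in U_r$, then $vyz$ is not an edge, as otherwise $g(y)\ge1+w(z)\ge2-r$. Counting these ordered pairs and their reverses gives $2a(r)u(r)-\min\{a(r),u(r)\}^2\le4/9$. Thus $u(r)\le f(a(r))$, where $f$ is the nonincreasing function with $f(0)=1$ and
\[
f(a)=\begin{cases}\min\{1,\ a/2+2/(9a)\}&\text{if }0<a\le2/3,\\ a-\sqrt{a^2-4/9}&\text{if }2/3\le a\le1.\end{cases}
\]
Since $1-w$ is nonnegative with mean $1$, we have $\int_0^3u(r)\,dr\ge2$. Also $u(r)\le u(1)$ for $r\le1$. So there is $r\in[0,1]$ with $u(1)+u(2-r)+u(2+r)\ge2$. Put $a_1=a(1)$, $a_2=a(2-r)$ and $a_3=a(2+r)$. Then $a_1\ge a_2\ge a_3$ and
\begin{equation}\label{eq:f}
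f(a_1)+f(a_2)+f(a_3)\ge2.
\end{equation}

Every edge $xyz$ has $g(y)+g(z)<0$. By \eqref{eq:g}, both $y$ and $z$ lie in $A_1$. Moreover, if one of them is outside $A_{2-r}$, then the other is in $A_{2+r}$. Therefore
\[
Q:=a_2^2+2a_3(a_1-a_2)>5/9.
\]
The expression $Q$ increases with each variable in the region $a_1\ge a_2\ge a_3$. It is at most $a_1^2$ and at most $2a_2-a_2^2$, so $a_1>\sqrt5/3$ and $a_2>1/3$. Hence $f(a_1)<0.413$ and $f(a_2)\le5/6$. Now \eqref{eq:f} gives $f(a_2)>0.587>f(0.673)$, so $a_2<0.673$.

The table below covers all remaining possibilities. In each row, the lower bounds on $f(a_1)$ and $f(a_3)$ follow from \eqref{eq:f} and the bounds just obtained; in the last row we also use $f(a_2)\le f(a_3)$.
\[
\begin{array}{l|cc|ccc|c}
\text{range}&f(a_1)\ge&f(a_3)\ge&a_1\le&a_2\le&a_3\le&Q\le\\\hline
a_2\ge0.6&0.329&0.916&0.845&0.673&0.29&0.553\\
0.5\le a_2<0.6&0.305&0.892&0.89&0.6&0.3&0.534\\
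a_2<0.5,\ a_3\le0.3&-&-&1&0.5&0.3&0.55\\
a_2<0.5,\ 0.3<a_3\le1/3&0.275&-&0.95&0.5&1/3&0.55\\
a_2<0.5,\ a_3>1/3&1/3&0.793&5/6&0.5&0.37&0.497
\end{array}
\]
In every row $Q<5/9$, a contradiction.
\end{proof}

\section{Covering almost all vertices}\label{sec:almost}

We now turn the homomorphisms of Lemma~\ref{lem:hom} into an embedding of an almost spanning tree. As in \cite{pp}, a small reservoir is used next to the roots of the pieces.

\begin{lemma}\label{lem:almost}
For all $\gamma,\nu>0$ there exist $j\ge2$ and $c>0$ such that the following holds for large $n$. Let $H$ be an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta+\gamma)\binom n\ell$, and let $T$ be a rooted loose tree on at most $(1-\nu)n$ vertices with $\Delta_1(T)^{j-1}\le cn$. Then $T$ embeds in $H$ with its root at any prescribed vertex. If \eqref{eq:range} holds, then we may take $j=2$.
\end{lemma}
\begin{proof}
Choose constants
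\[
1/n\ll c\ll\beta\ll1/T_0\ll1/t_0,\eps\ll\rho\ll1/s\ll\xi\ll\nu,\gamma,1/k
\]
with $k\mid s$, and let $j$ be given by Lemma~\ref{lem:hom} for $(s,\gamma/2)$-templates. Take a partition $V_0,\dots,V_t$ as in Theorem~\ref{thm:reg}, with clusters of size $m$. Let $\mathcal R$ be the $k$-graph on $[t]$ whose edges are the $\eps$-regular tuples of density at least $\rho$. Call a $(k-1)$-set of clusters \emph{$x$-dense} if the vertex $x$ forms an edge with at least $\rho m^{k-1}$ of its transversals.

Put $\zeta=\nu/16$, and include each vertex of $V_i$ in a reservoir $Q_i$ independently with probability $\zeta$. By McDiarmid's inequality we may fix an outcome with the following two properties. First, $|Q_i|\le\nu m/8$ for all $i$. Second, for every vertex $x$ and every $x$-dense set of clusters, $x$ forms an edge with at least $\rho(\zeta m)^{k-1}/2$ transversals of the corresponding reservoirs.

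\begin{claim}\label{cl:assign}
For every $x\in V(H)$ and every branch $B$ there is a random assignment $a$ of the non-root vertices of $B$ to $[t]$ such that
\begin{enumerate}[label=(\roman*)]
\item the vertices of depth one are assigned to an $x$-dense set of clusters;
\item all edges avoiding the root are mapped to edges of $\mathcal R$, and at most $s^k$ edges of $\mathcal R$ are used;
\item $\Pb(a(u)=i)\le(1+3\xi)/t$ for all $i\in[t]$ and all $u$ of depth at least $j$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim]
Draw $s$ independent uniform vertices from $V(H)\setminus V_0$, and let $S$ be the sample. Call it \emph{good} if
\begin{itemize}
\item its members differ from $x$ and lie in distinct clusters;
\item every edge of $H[S]$ lies across an edge of $\mathcal R$, and for every edge $\{x\}\cup X$ with $X\subseteq S$ the set $X$ lies across an $x$-dense set of clusters;
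\item $H[S\cup\{x\}]$ is an $(s,\gamma/2)$-template.
\end{itemize}
The first two conditions fail with probability at most $2s^2/t+s^k(\eps+2\rho)\le\xi/2$.

For the third, choose $d$ of the $s+1$ positions, where $x$ counts as a position, and condition on their being occupied by a $d$-set $D$. By \eqref{eq:p}, the expectation of $p_S(D)$ is at least $\delta+3\gamma/4$. Changing one other member of the sample changes $p_S(D)$ by at most $\ell/s$. By McDiarmid's inequality and a union bound, some such $D$ has $p_S(D)<\delta+\gamma/2$ with probability at most $(s+1)^de^{-\gamma^2s/(8\ell^2)}\le\xi/2$.

Condition on $S$ being good, take $h$ from Lemma~\ref{lem:hom}, and let $a(u)$ be the index of the cluster containing $h(u)$. Then (i) and (ii) hold. If $u$ has depth at least $j$, then
\[
\Pb(a(u)=i)\le\frac{1+\xi}s\cdot\frac{s/t}{1-\xi}\le\frac{1+3\xi}t.\qedhere
\]
\end{proof}

Split $T$ into branches by Lemma~\ref{lem:cut}. Call a non-root vertex of a branch \emph{deep} if its depth in that branch is at least $j$, and \emph{shallow} otherwise. In total there are at most $(2/\beta)\cdot2(k\Delta_1(T))^{j-1}\le\beta n$ shallow vertices. We embed the root of $T$ as prescribed, and then treat the branches in order. For each branch we first choose an assignment and then embed it.

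\emph{Choosing the assignment.} If $n'$ deep vertices have been assigned so far, of which $n_i$ to cluster $i$, put
\[
b_i=n_i-(1+3\xi)n'/t,\qquad\Psi=\sum_i\big((b_i)_+\big)^2.
\]
Suppose that the next branch $B$ has its root at $x$ and has $b$ deep vertices. The random assignment from Claim~\ref{cl:assign} changes each $b_i$ by an amount $z_i$, where $\E z_i\le0$ and $\sum_i|z_i|\le3b$. Since $((b_i+z_i)_+)^2\le((b_i)_++z_i)^2$, some outcome increases $\Psi$ by at most $9b^2$. We fix such an outcome $a$.

As $b\le k\beta n$ for each branch, we have $\Psi\le9k\beta n^2$ throughout. So $b_i\le\xi m$ and $n_i\le(1-\nu/2)m$ for all $i$. Allowing for the shallow vertices and the root of $T$, the set $A_i$ of vertices of $V_i\setminus Q_i$ that are unused before we embed $B$ has size at least $\nu m/4$.

\emph{Embedding the branch.} Call $v\in V_i$ \emph{typical} if, for each edge $f\ni i$ of $\mathcal R$ used by $a$, it forms an edge with at least a $\rho/2$ fraction of the transversals of the sets $A_{i'}$ with $i'\in f\setminus\{i\}$. By regularity and (ii), each cluster has at most $s^k\eps m$ atypical vertices.

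We embed the edges of $B$ in a valid order. A vertex $u$ of depth one goes to a typical vertex of $Q_{a(u)}$, and every other non-root vertex $u$ goes to a typical vertex of $A_{a(u)}$. By (i), there are at least $\rho(\zeta m)^{k-1}/2$ candidate images for the first edge. For each later edge there are at least $(\rho/2)(\nu m/4)^{k-1}$, since the image of its parent is typical. In each $Q_i$ or $A_i$ we must avoid at most $s^k\eps m+2k\beta n\le2s^k\eps m$ atypical or used vertices. This excludes at most $2ks^k\eps m^{k-1}$ candidates, so a choice is always available.
\end{proof}

When all links have perfect matchings, a much simpler argument works for every tree.

\begin{lemma}\label{lem:almostall}
Let $d\ge2$, $\delta'=\dpm_{k-1,d-1}$ and $1/n\ll\nu,\gamma,1/k$, with $n\equiv1\pmod{k-1}$. Let $H$ be an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta'+\gamma)\binom n\ell$. Then every rooted loose tree on at most $(1-\nu)n$ vertices embeds in $H$ with its root at any prescribed vertex.
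\end{lemma}
\begin{proof}
Embed the root, and then embed the edges in a valid order as follows. Let $U$ be the current set of unused vertices. Its size $u$ is at least $\nu n$ and is divisible by $k-1$. For each $d$-set $D\subseteq V(H)$, let $Z_D$ be the fraction of $\ell$-subsets of $U$ that form an edge with $D$. Initially $Z_D\ge\delta'+3\gamma/4$, and we stop if some $Z_D$ falls below $\delta'+\gamma/2$.

Suppose we have not stopped, and let $y$ be the image of the parent of the next edge. The $(k-1)$-subsets of $U$ that form an edge with $y$ make up a $(k-1)$-graph with minimum $(d-1)$-degree at least $(\delta'+\gamma/2)\binom u\ell$. Take a perfect matching in it, and map the children to a uniformly random edge of this matching.

Each vertex of $U$ is now used with probability exactly $(k-1)/u$. So each $\ell$-subset of $U$ survives with probability at least $1-\ell(k-1)/u$. On the other hand, $\binom{u-k+1}\ell/\binom u\ell=1-\ell(k-1)/u+O(u^{-2})$. Thus one step changes $Z_D$ by $O(1/u)$, and the conditional expectation of the change is at least $-O(u^{-2})$. There are at most $n$ steps. By Azuma's inequality, the probability that we ever stop is at most $n^de^{-\Omega(n)}<1$.
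\end{proof}

\section{Completing the embedding}\label{sec:absorb}

The following lemma provides Steps~1 and~3. It is the only place where the factor $\log n$ is needed.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
Let $1/n\ll c,\nu\ll\alpha\ll\gamma,1/k$, and let $H$ be an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta+\gamma)\binom n\ell$. Let $T$ be an $n$-vertex loose tree, with $\Delta_1(T)\le cn/\log n$ if $d=1$. Suppose that $T$ is the union of subtrees $T_1$ and $T_2$ which share exactly one vertex $z$, and that $\alpha n\le e(T_1)\le2k\alpha n$. Then there is an embedding $\phi$ of $T_1$ in $H$ with the following property. If $\phi$ extends to an embedding of a subtree of $T$ with at least $(1-2\nu)n$ vertices, then $H$ contains $T$.
\end{lemma}
\begin{proof}
Choose $\eta$ with $\alpha\ll\eta\ll\gamma,1/k$, and root $T$ at $z$. Call a set $D\subseteq V(H)$ with $1\le|D|\le k$ \emph{rich} if $p(D)\ge2^{-|D|}$. Every singleton is rich by \eqref{eq:p}, and a rich $k$-set is an edge. For a rich set $D$ with $|D|<k$, let $W(D)$ be the set of $v\notin D$ for which $D\cup\{v\}$ is rich. By averaging, $|W(D)|\ge2^{-k}n$.

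Fix such a set $D$ and a vertex $w$, and write $W=W(D)$. Call a vertex $y$ \emph{useful} if there are at least $\eta n^{k-1}$ tuples $(v,y_1,\dots,y_{k-2})$ with $v\in W$ such that $\{y,y_1,\dots,y_{k-2}\}$ forms an edge with $v$ and also with $w$.

\begin{claim}\label{cl:useful}
If $d\ge2$, then every vertex $y\ne w$ is useful. If $d=1$, then every vertex forms an edge with at least $\eta n^{k-1}$ ordered $(k-1)$-tuples whose first entry is useful.
\end{claim}
\begin{proof}[Proof of claim]
Let $d\ge2$ and $v\in W\setminus\{y\}$. By \eqref{eq:p}, at least $\gamma n^{k-2}$ ordered $(k-2)$-tuples form an edge with both $\{y,v\}$ and $\{y,w\}$. Summing over $v$ shows that $y$ is useful.

Let $d=1$, so that $\delta\ge5/9$, and suppose that $\omega n$ vertices are useful. Count the pairs $(v,Y)$ in which $v\in W$ and $Y$ is an ordered $(k-1)$-tuple forming an edge with both $v$ and $w$. By \eqref{eq:p} there are at least $(1/9+\gamma)|W|n^{k-1}$ of them. In at most $k\eta n^k\le\gamma|W|n^{k-1}$ of them some entry of $Y$ is not useful. Hence $\omega^{k-1}\ge1/9$, and so $\omega\ge1/3$. At most $4n^{k-1}/9$ tuples therefore avoid the useful vertices. So every vertex forms an edge with at least $n^{k-1}/9$ tuples that have a useful entry, and the claim follows by symmetry.
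\end{proof}

The tree $T_1$ has $(k-1)e(T_1)$ non-root vertices, and at most $e(T_1)$ of them have child edges. Hence at least $\frac{k-2}{k-1}e(T_1)\ge e(T_1)/2$ edges of $T_1$ have a child of degree one in $T$. If $d\ge2$, let $\mathcal E$ be the set of these edges. If $d=1$, we thin this set as follows. Discard the edges containing $z$. Then, for each edge $e'$ of $T_1$, select a child of $e'$ that is the parent of the most remaining edges, and let $\mathcal E$ consist of the remaining edges whose parent is selected. In both cases $|\mathcal E|\ge\alpha n/(2k)$. For each $e\in\mathcal E$ fix a child $u_e$ of degree one.

Embed $z$ arbitrarily, and embed the edges of $T_1$ in a valid order. At each step, choose the ordered tuple of images of the children uniformly among the tuples of unused vertices that form an edge with the image of the parent. Fewer than $\eta n^{k-1}/2$ tuples meet a used vertex, so this is always possible. Let $\phi$ be the resulting embedding. Say that $e\in\mathcal E$ \emph{serves} $(w,D)$ if
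\[
\phi(u_e)\in W(D)\qquad\text{and}\qquad\phi(e\setminus\{u_e\})\cup\{w\}\in E(H).
\]
We show that with high probability every pair $(w,D)$ with $w\notin\operatorname{Im}\phi$ is served by at least $3\nu n$ edges.

Fix $(w,D)$, and call $e\in\mathcal E$ a \emph{trial} if its parent is mapped to a useful vertex. If $d\ge2$ and $w\notin\operatorname{Im}\phi$, then every $e\in\mathcal E$ is a trial. If $d=1$, then by Claim~\ref{cl:useful} each selected vertex is mapped to a useful vertex with conditional probability at least $\eta/2$. Distinct selected vertices are embedded at distinct steps. Apply \eqref{eq:chernoff}, weighting each selected vertex by its number of child edges in $\mathcal E$. The probability that there are fewer than $\eta|\mathcal E|/4$ trials is then at most
\[
\exp\Big(-\frac{\eta|\mathcal E|}{16\Delta_1(T)}\Big)\le n^{-k-2}.
\]

Whether $e$ is a trial is decided before $e$ is embedded, and each trial serves $(w,D)$ with conditional probability at least $\eta/2$. Apply \eqref{eq:chernoff} with unit weights to the first $\lceil\eta|\mathcal E|/4\rceil$ trials. The probability that these trials exist, but fewer than $\eta^2|\mathcal E|/16$ of them serve $(w,D)$, is $e^{-\Omega(n)}$. Since $\eta^2|\mathcal E|/16\ge3\nu n$, a union bound over the $O(n^k)$ pairs $(w,D)$ proves our assertion. Fix such a $\phi$.

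Now suppose that $\phi$ extends to an embedding of a subtree with at least $(1-2\nu)n$ vertices. We add the missing edges one at a time. In doing so we move only vertices of the form $u_e$, each at most once, and at most $2\nu n$ of them in all. The set of used vertices of $H$ will only grow.

Let the next edge have parent $z_1$ and children $z_2,\dots,z_k$. Let $w_1$ be the current image of $z_1$, and let $w_2,\dots,w_k$ be distinct unused vertices. Put $D_1=\{w_1\}$. For $i=2,\dots,k$, choose $e_i\in\mathcal E$ which serves $(w_i,D_{i-1})$ and for which $u_{e_i}$ has not been moved, and put $D_i=D_{i-1}\cup\{\phi(u_{e_i})\}$. Each $D_i$ is a rich set of size $i$, so $D_k$ is an edge.

For each $i\ge2$, move $u_{e_i}$ to $w_i$ and map $z_i$ to $\phi(u_{e_i})$. The vertex $u_{e_i}$ lies in no edge of $T$ other than $e_i$, and the other vertices of $e_i$ are never moved. So the result is an embedding with one more edge. Repeating this embeds all of $T$.
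\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:optimal} and~\ref{thm:all}]
Let $1/n\ll c\ll\nu\ll\alpha\ll\gamma,1/k$, and let $H$ and $T$ be as in one of the three theorems. Root $T$ arbitrarily, and let $z$ be a deepest vertex with at least $\alpha n$ edges below it. Each child edge of $z$, together with everything below it, has at most $k\alpha n$ edges. Taking these subtrees one at a time, we obtain a subtree $T_1$ with $\alpha n\le e(T_1)\le2k\alpha n$. The remaining edges form a subtree $T_2$ that meets $T_1$ only in $z$. Since $\dpm_{k-1,d-1}\ge\delta$ for $d\ge2$, Lemma~\ref{lem:absorb} applies in all three cases. Let $\phi$ be the embedding of $T_1$ that it provides.

Obtain $H_2$ from $H$ by deleting $\phi(V(T_1)\setminus\{z\})$. Then $H_2$ has $n_2=|V(T_2)|\equiv1\pmod{k-1}$ vertices, and it satisfies the relevant degree condition with $\gamma/2$ in place of $\gamma$. Root $T_2$ at $z$, and let $T_2'$ be the longest initial segment of a valid ordering of $T_2$ with at most $(1-\nu)n_2$ vertices.

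We embed $T_2'$ in $H_2$ with $z$ at $\phi(z)$. For Theorem~\ref{thm:main} we use Lemma~\ref{lem:almost}, noting that $j$ depends only on $k$, $d$, $\gamma$ and $\nu$, so that we may take $c\le1/j$. For Theorem~\ref{thm:optimal} we use the same lemma with $j=2$. For Theorem~\ref{thm:all} we use Lemma~\ref{lem:almostall}. In each case $\phi$ extends to $T_1\cup T_2'$, which has at least $(1-2\nu)n$ vertices. By Lemma~\ref{lem:absorb}, $H$ contains $T$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Condition \eqref{eq:range} enters our argument only through Lemma~\ref{lem:twostep}. Proving that lemma for $d=1$ with $4\le k<200$, and for $d=2$ with $5\le k<200$, would therefore establish the following.

\begin{conjecture}
Theorem~\ref{thm:optimal} holds for all $k\ge3$ and $1\le d<k$.
\end{conjecture}

For $d\ge2$, we do not know whether any bound on $\Delta_1(T)$ is needed at the perfect matching threshold. Theorem~\ref{thm:all} shows that none is needed when $\dpm_{k-1,d-1}=\dpm_{k,d}$. The first open case is $(k,d)=(4,2)$, where the threshold for containing all loose spanning trees lies between $1/2$ and $5/9$.

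\end{document}
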